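\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\VT}{\mathcal{G}^{\mathrm{vt}}_{\Delta}}
\newcommand{\Ball}{\mathsf{B}}
\newcommand{\TV}{\operatorname{\mathsf{TV}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\e}{\mathrm e}
\newcommand{\sd}{\mathbin{\triangle}}

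\title{The Hard-Core Model on Vertex-Transitive Bipartite Graphs:\\ Counting and Sampling without Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an FPRAS for the hard-core partition function, and an efficient approximate sampler, on every vertex-transitive bipartite graph of fixed degree $\Delta$ whenever
\[
\lambda\geq C_*\frac{\log^{3/2}\Delta}{\sqrt{\Delta}}
\]
for an absolute constant $C_*$. In particular, $\#\mathbf{BIS}$ has an FPRAS on all vertex-transitive bipartite graphs of any sufficiently large fixed degree. We assume nothing about expansion, girth, codegrees or the cycle space. The previous algorithm for this class required a large fugacity and ran in time exponential in the threshold rank. Without transitivity, the problem is $\#\mathbf{BIS}$-hard throughout this range.

The starting point is a Peierls inequality that holds on every vertex-transitive bipartite graph at every fugacity. It comes from averaging a supermodular function over the automorphism group. We sum it over contours, whose boundaries need not be connected in any local sense, by combining random contraction with graph containers. It follows that, unless the graph has logarithmic treewidth, two independent samples from the same phase disagree only inside blocks of size $O(\log^2 n)$. Our algorithm finds such blocks by random contraction and resamples them with the subexponential-time sampler of Liu and Yin.
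\end{abstract}

\newpage

\section{Introduction}
\label{sec:intro}

Let $\I(G)$ be the family of independent sets of a graph $G$. The hard-core model at fugacity $\lambda>0$ and its partition function are
\[
\mu_{G,\lambda}(I)=\frac{\lambda^{|I|}}{Z_G(\lambda)},
\qquad
Z_G(\lambda)=\sum_{I\in\I(G)}\lambda^{|I|}.
\]
An \emph{FPRAS} receives $G$ and $\varepsilon\in(0,1)$ and returns, with probability at least $3/4$, an estimate of $Z_G(\lambda)$ with relative error at most $\varepsilon$. An \emph{efficient approximate sampler} returns an independent set whose law is within total variation distance $\varepsilon$ of $\mu_{G,\lambda}$. Both must run in time polynomial in $|V(G)|$ and $1/\varepsilon$.

On graphs of maximum degree $\Delta$, both tasks are tractable below the tree uniqueness threshold $\lambda_c(\Delta)\sim\e/\Delta$ \cite{Weitz}. Above it, the bipartite case is as hard as $\#\mathbf{BIS}$, the problem of approximately counting the independent sets of a bipartite graph \cite{DGGJ,Cai}. This remains true for $\Delta$-regular bipartite graphs \cite{NarangSep}. Liu and Yin \cite{LY} recently solved $\#\mathbf{BIS}$ in time $\exp(\widetilde O(n^{1/3}))$, but no FPRAS is known.

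Polynomial-time algorithms beyond uniqueness are known for two main families. The first is expanders \cite{JKP,JPP,JMP}. Here Narang and Perkins \cite{NP} showed that a bound on the second singular value suffices. A strong enough bound covers all fugacities, and any spectral gap covers high fugacities, with a threshold that diverges as the gap closes. The second family is lattices \cite{HPR} and, more generally, suitably symmetric graphs whose cycle space has a bounded local basis \cite{CHP}. These are handled by Pirogov--Sinai theory, at large fugacity.

The two methods use opposite features of the graph. On an expander, a region in the wrong phase pays in proportion to its volume. On a lattice it pays only for its boundary, but that boundary is connected, and a symmetry matches the two phases inside it. Many graphs have neither feature; Cayley graphs of lamplighter groups are a standard example. One may therefore ask whether symmetry alone is enough. The closest result is due to Narang \cite{NarangC3PO}. For vertex-transitive bipartite graphs at sufficiently large fugacity, he gave algorithms whose running time is exponential in the number of small Laplacian eigenvalues. That number can be linear in the size of the graph.

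We show that symmetry is enough, down to fugacities that tend to zero with the degree. Let $\VT$ be the class of connected, $\Delta$-regular, vertex-transitive bipartite graphs on $V=L\sqcup R$, and write $n=|L|=|R|$.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C_*$ such that the following holds. Fix $\Delta\geq3$, and suppose that the rational number $\lambda$ satisfies
\begin{equation}
\lambda\geq C_*\frac{\log^{3/2}\Delta}{\sqrt\Delta}.
\label{eq:range}
\end{equation}
Then there is an FPRAS for $Z_G(\lambda)$ and an efficient approximate sampler for $\mu_{G,\lambda}$ on the class $\VT$.
\end{theorem}

For large $\Delta$ the range \eqref{eq:range} contains $\lambda=1$. Thus one can approximately count the independent sets of every bipartite Cayley graph, and every even torus, of sufficiently large fixed degree. Disconnected vertex-transitive graphs are handled one component at a time. Up to logarithms, \eqref{eq:range} is the range that Jenssen, Malekshahian and Park \cite{JMP} reach with containers on expanders. Like the spectral condition of \cite{NP}, our hypothesis can be checked in polynomial time for fixed $\Delta$ \cite{Luks}, although the algorithm never computes an automorphism. By \cite{NarangSep}, it cannot be weakened to regularity unless $\#\mathbf{BIS}$ has an FPRAS.

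We do not settle $\#\mathbf{BIS}$ itself, and we do not treat the fugacities between $\lambda_c(\Delta)$ and \eqref{eq:range}. We expect that going below $\Delta^{-1/2}$ needs a different method. Heuristically, the Cartesian product of $K_{\Delta-4,\Delta-4}$ with a two-dimensional torus behaves like an Ising model with coupling of order $\lambda^2\Delta$, and so should be critical when $\lambda$ is of order $\Delta^{-1/2}$.

Theorem~\ref{thm:main} combines a structural statement with a statement about a Markov chain. Both involve an integer $b$, which will be of order $\log(n/\varepsilon)$. Write $\partial K$ for the set of edges with exactly one endpoint in $K$.

\begin{definition}
\label{def:thick}
Let $b\geq\Delta^3\log(2n)$ be an integer, and put $m_b=(256b)^2$. A graph $G\in\VT$ is \emph{$b$-thick} if its treewidth is at least $800b$ and $n>m_b$. A \emph{$b$-block} is either a single vertex, or a set $B\subseteq V$ such that $B$ and $V\setminus B$ are connected, $|\partial B|\leq\Delta b$, and $|B|\leq\min\{n,2m_b\}$.
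\end{definition}

Graphs that are not thick will be easy to handle directly. On thick graphs, disagreements within a phase are confined to blocks.

\begin{theorem}
\label{thm:structure}
Let $G\in\VT$ be $b$-thick, and let $\lambda$ satisfy \eqref{eq:range}. There are sets $\Omega_L,\Omega_R$ with union $\I(G)$, exchanged by every automorphism that exchanges $L$ and $R$, with the following property. If $I,I'$ are independent samples from $\mu_{G,\lambda}$, then
\[
\mathbb P\bigl(I,I'\in\Omega_L\text{ and some component of }G[I\sd I']\text{ lies in no $b$-block}\bigr)\leq\e^{-b/\Delta}.
\]
\end{theorem}

\begin{theorem}
\label{thm:dynamics}
Under the same hypotheses, there is a Markov chain $P_\lambda$ on $\I(G)$ such that
\[
\TV(\nu P_\lambda^T,\mu_{G,\lambda})\leq3\e^{-b/(2\Delta)},
\qquad T=\lceil\e^{C_0\Delta b}\rceil,
\]
for every automorphism-invariant distribution $\nu\leq\e\,\mu_{G,\lambda}$. Here $C_0$ is an absolute constant. One step of $P_\lambda$ can be simulated with total variation error $\e^{-b^2}$, in time polynomial in $\e^b$ and the bit length of $\lambda$.
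\end{theorem}

\subsection{A Peierls Argument from Supermodularity}

Consider a region $S$ in which the independent set favors $R$, surrounded by a region in which it favors $L$. Dobrushin's argument \cite{Dobrushin} on $\mathbb Z^d$ bounds the probability of this event by shifting the configuration inside $S$ by one lattice step. A general transitive graph has no automorphism that moves every vertex to a neighbor.

We instead bound the two regions separately. For a subset $\Lambda$ of one side of the bipartition, let
\begin{equation}
\Xi(\Lambda)=\sum_{P\subseteq\Lambda}\frac{\lambda^{|P|}}{(1+\lambda)^{|N(P)|}}.
\label{eq:Xi}
\end{equation}
The function $\log\Xi$ is supermodular and invariant, which forces $\Xi(\Lambda)\leq\Xi(R)^{|\Lambda|/n}$. So the fluctuations inside and outside $S$ each contribute at most their share of the partition function. What remains is a pure boundary term.

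We must then sum over $S$. On lattices one uses the fact that the boundary of $S$ is locally connected. This fails here, so we count cuts by a form of Karger's random contraction \cite{KS} in which a smallest cluster always moves first. Random contraction was used to count contours on small-set expanders in \cite{CDK}, and cutsets were counted by a percolation argument in \cite{EST}. Contraction gives a coarse picture of $S$. We refine it to a container by the methods of Sapozhenko \cite{Sapozhenko} and Kleitman and Winston \cite{KW}. Approximating contours before summing over them is the idea behind the bounds of Galvin and Kahn \cite{GK} and Peled and Samotij \cite{PS} for $\mathbb Z^d$; see \cite{HP} for a sharper result on that lattice.

\subsection{Block Dynamics with Subexponential Updates}

A weak Poincar\'e inequality for a heat-bath dynamics on blocks follows from Theorem~\ref{thm:structure}, by exchanging the components of $G[I\sd I']$ one at a time. Such exchanges are standard in canonical path arguments (see, e.g., \cite{DGM}). Disagreements between equilibrium samples were recently used for low-temperature sampling in \cite{GS}. We turn the inequality into a sampler by annealing, as in \cite{HMRW}.

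A block has boundary $O(\log n)$, but it can have order $\log^2n$ vertices. This is too many to resample by enumeration. The sampler of \cite{LY} handles such a block in time $n^{o(1)}$, which lets us avoid a cluster expansion over nested, nonlocal contours.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} develops the geometry of transitive graphs and the contraction lemma, and states the results that we quote. Theorem~\ref{thm:structure} is proved in Section~\ref{sec:structure}, and Theorem~\ref{thm:dynamics} in Section~\ref{sec:dynamics}. Subsection~\ref{subsec:main} gives the final algorithms and proves Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $G\in\VT$ and $\mu=\mu_{G,\lambda}$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. We write $\Ball(v,r)$ for the ball of radius $r$ about $v$, and $\beta(r)\leq\Delta^{r+1}$ for its size.

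A \emph{cut} is a set of the form $\partial K$. It is a \emph{bond} if its \emph{sides} $K$ and $V\setminus K$ are nonempty and connected. In a connected graph, cuts are closed under symmetric difference, bonds are the minimal nonempty cuts, and every cut is a disjoint union of bonds.

\subsection{Invariant weights}

An \emph{invariant weight} is a function $w:E(G)\to[0,1]$ that is preserved by $\Aut(G)$ and sums to $1$ over the edges at each vertex. Call $S\subseteq V$ an \emph{$R$-set} if $N(S\cap R)\subseteq S$, and put
\[
t(S)=|S\cap L|-|S\cap R|.
\]

\begin{lemma}
\label{lem:orbit}
If $S$ is an $R$-set, then $\partial S$ contains exactly a fraction $t(S)/n$ of every $\Aut(G)$-orbit of edges. Hence $w(\partial S)=t(S)$ for every invariant weight $w$, and $|\partial S|=\Delta t(S)$.
\end{lemma}

\begin{proof}
An orbit is a spanning $d$-regular subgraph for some $d$, and so has $dn$ edges. Of its $d|S\cap L|$ edges at $S\cap L$, exactly $d|S\cap R|$ stay inside $S$. For the second claim, note that $w$ has total mass $n$.
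\end{proof}

The next lemma is a weighted form of the Coulhon--Saloff-Coste inequality \cite{CSC}.

\begin{lemma}
\label{lem:CSC}
For every integer $r\geq1$ there is an invariant weight $w_r$ such that $w_r(\partial K)\geq|K|/(2r)$ whenever $|K|\leq\beta(r)/2$.
\end{lemma}

\begin{proof}
Choose $x\in V$ uniformly, then $y\in\Ball(x,r)$ uniformly, then a uniformly random geodesic from $x$ to $y$. Let $\pi(e)$ be the probability that it uses the edge $e$. The function $\pi$ is invariant and has total mass at most $r$, so some multiple $w_r\geq(n/r)\pi$ is an invariant weight. The event $\{x\in K,\,y\notin K\}$ has probability at least $|K|/(4n)$, and so does the event with $x$ and $y$ exchanged. Hence $\pi(\partial K)\geq|K|/(2n)$.
\end{proof}

\subsection{Treewidth and growth}

We need the fact that a transitive graph of large treewidth grows at least quadratically. Much more precise results of this kind are in \cite{DM,TT}. We include a short uncrossing proof of the form that we use.

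A \emph{separation} is a pair $(A,B)$ with $A\cup B=V$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. Given separations $(A,B)$ and $(A',B')$, the \emph{corners} $(A\cap A',B\cup B')$ and $(A\cup A',B\cap B')$ are separations with the same total order. A \emph{tangle of order $k$} declares one side of each separation of order less than $k$ to be \emph{small}, in such a way that $G[A_1]\cup G[A_2]\cup G[A_3]\neq G$ for any three small sides, not necessarily distinct. In particular, $V$ is never small. By Robertson and Seymour \cite{RS}, for $k\geq3$, a graph of treewidth at least $2k$ has a tangle of order $k$.

\begin{lemma}
\label{lem:tangle}
The graph $G$ has at most one tangle of order $k$.
\end{lemma}

\begin{proof}
Call a separation \emph{splitting} if each of its sides is small in some tangle of order $k$. Suppose that one exists, and let $j<k$ be the least order of one. Among those of order $j$, choose $(A,B)$ with $|A|$ minimal. Neither side is $V$, so $A\setminus B$ is nonempty, and so is $A\cap B$ by connectivity. Fix $v\in A\cap B$. By transitivity, some automorphism maps $(A,B)$ to a separation $(A',B')$ with $v\notin B'$.

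Each tangle selects one of $A,B$ and one of $A',B'$ as small, and each of the four sets is selected by some tangle. Hence two tangles make opposite selections in both separations. So we may write $\{P,Q\}=\{A',B'\}$, where $B,Q$ are small in one tangle and $A,P$ are small in another.

If the corner $(A\cap P,B\cup Q)$ has order less than $k$, then it is splitting. Indeed, $A\cap P$ cannot be small together with $B$ and $Q$, and $B\cup Q$ cannot be small together with $A$. The same holds for $(A\cup P,B\cap Q)$. Thus both corners have order at least $j$, and hence exactly $j$. Minimality of $|A|$ gives $A\subseteq P$. Comparing orders then gives $A\cap Q\subseteq A\cap B$.

If $P=B'$, then $v\in A\subseteq B'$. If $P=A'$, then $A=A'$, so $A'\cap B'$ is a subset of $A\cap B$ of the same size, and again $v\in B'$. Both conclusions are false.
\end{proof}

\begin{lemma}
\label{lem:growth}
If $k\geq3$ and $G$ has treewidth at least $2k$, then $\beta(r)\geq\min\{2n,\ r\min(r,k)/32\}$ for all $r\geq1$.
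\end{lemma}

\begin{proof}
The tangle of order $k$ is unique, and therefore invariant. Let $\kappa(r)$ be the least order of a separation $(A,B)$ with $A$ small and $\Ball(v,r)\subseteq A\setminus B$, or $\infty$ if there is none. It does not depend on $v$. It is nondecreasing, and $\kappa(0)\geq1$. We claim that $\kappa(r)<\kappa(r+1)$ whenever $\kappa(r)<k/2$.

Call a separation \emph{optimal for $v$} if it attains $\kappa(r)$ at $v$. If $(A,B)$ and $(A',B')$ are both optimal for $v$, then their corners have order less than $k$, and $A\cap A'$ and $A\cup A'$ are small. The first corner has order at least $\kappa(r)$, so the second is optimal for $v$. Hence, among the sets $A\setminus B$ of separations optimal for $v$, there is one that contains all the others. Call it $X_v$.

Suppose that $\kappa(r+1)=\kappa(r)$. Then $X_v\supseteq\Ball(v,r+1)\supseteq\Ball(u,r)$ for every neighbor $u$ of $v$, so $X_v\subseteq X_u$. By connectivity all the sets $X_v$ coincide, and so they equal $V$. Since $V$ is not small, the claim follows.

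Thus $\kappa(i-1)\geq\min\{i,k/2\}$. For $1\leq i\leq\diam(G)/2$, the sphere of radius $i$ about $v$ separates $\Ball(v,i-1)$ from $\Ball(v',i-1)$, where $v'$ is at distance $2i$ from $v$. So this sphere has at least $\min\{i,k/2\}$ vertices. If $2\leq r\leq\diam(G)$, there are at least $r/8$ integers $i\in[r/4,r/2]$, and summing over them proves the bound. The other values of $r$ are trivial.
\end{proof}

\begin{lemma}
\label{lem:iso}
Let $K\subseteq V$ with $1\leq|K|\leq n$.
\begin{enumerate}[(a)]
\item If $|K|\geq\Delta$, then $w_r(\partial K)\geq\Delta/24$ for some power of two $r\leq12|K|/\Delta$.
\item If $k\geq3$ and $G$ has treewidth at least $2k$, then for some $r$,
\[
|\partial K|\geq w_r(\partial K)\geq\tfrac1{256}\min\bigl\{\sqrt{|K|},\,k\bigr\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The closed neighborhoods of every third vertex of a geodesic are disjoint, so $\beta(r)\geq\min\{2n,\Delta r/3\}$. For (a), apply Lemma~\ref{lem:CSC} with the least power of two $r\geq6|K|/\Delta$. For (b), apply Lemmas~\ref{lem:CSC} and~\ref{lem:growth} with $r=\lceil\max\{8\sqrt{|K|},64|K|/k\}\rceil$.
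\end{proof}

\subsection{Random contraction}

Let $\cC$ be a partition of $V$ into connected \emph{cells}, and let $w:E(G)\to[w_{\min},\infty)$ with $w_{\min}>0$.

\begin{algorithm}[H]
\caption{$\textsc{Contract}(\cC,w,m)$}
\label{alg:contract}
\begin{algorithmic}[1]
\State Let the clusters be the cells of $\cC$
\While{there are at least two clusters and some cluster has fewer than $m$ vertices}
  \State Select a cluster $K$ of minimum size, uniformly at random
  \State Draw $e\in\partial K$ with probability $w(e)/w(\partial K)$, and merge the two clusters joined by $e$
\EndWhile
\end{algorithmic}
\end{algorithm}

A \emph{$\cC$-bond} is a bond whose sides are unions of cells. It \emph{survives} if none of its edges is drawn until one of its sides has been selected as a cluster. If neither side is ever selected, this means that none of its edges is ever drawn.

Let $\varphi_j>0$ be a lower bound on $w(\partial K)$ over all unions of cells $K$ with $2^j\leq|K|<2^{j+1}$, $|K|\leq n$ and $|K|<m$. Summing over those $j$ for which such a set exists, define
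\[
\Phi=\sum_j\frac{1+\log_+(\varphi_j/w_{\min})}{\varphi_j}.
\]

\begin{lemma}
\label{lem:contract}
Every $\cC$-bond $F$ survives with probability at least $\exp(-4\Phi\,w(F))$.
\end{lemma}

\begin{proof}
Suppose that no edge of $F$ has been drawn so far, and that the selected cluster $K$ is not a side of $F$. Then $|K|\leq n$. Let $2^j\leq|K|<2^{j+1}$, put $x=w(F\cap\partial K)$, and let $f=x/w(\partial K)$ be the probability of drawing an edge of $F$ in this step.

If $f\leq1/2$, then $-\log(1-f)\leq2x/\varphi_j$. If $f>1/2$, then $2x\geq w(\partial K)\geq\varphi_j$. The side containing $K$ is connected, so $\partial K\setminus F\neq\varnothing$ and $1-f\geq w_{\min}/(2x)$. In both cases,
\[
-\log(1-f)\leq\frac{2x}{\varphi_j}\Bigl(1+\log_+\frac{\varphi_j}{w_{\min}}\Bigr).
\]
A selected cluster merges with one that is at least as large. So for each $j$, a vertex lies in at most one selected cluster with size in $[2^j,2^{j+1})$, and the corresponding values of $x$ sum to at most $2w(F)$. Hence the product of the factors $1-f$ is at least $\exp(-4\Phi w(F))$ along every history in which $F$ survives. The lemma follows by backward induction over the steps.
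\end{proof}

\subsection{Sums over connected families}

We use the following standard tree bound twice.

\begin{lemma}
\label{lem:tree}
Let $\cO$ be the vertex set of a finite graph, and let $z,g:\cO\to[0,\infty)$ satisfy
\[
\sum_{O'\sim O}z(O')\e^{g(O')}\leq g(O)
\qquad\text{for all }O\in\cO.
\]
Then the sum of $\prod_{O'\in\mathcal F}z(O')$ over all connected $\mathcal F\subseteq\cO$ containing $O$ is at most $z(O)\e^{g(O)}$.
\end{lemma}

\begin{proof}
Let $T_d(O)$ be the contribution of the families that have a spanning tree of depth at most $d$ rooted at $O$. Then $T_0(O)=z(O)$, and deleting the root gives $T_{d+1}(O)\leq z(O)\prod_{O'\sim O}(1+T_d(O'))$. By induction, $T_d(O)\leq z(O)\e^{g(O)}$ for all $d$.
\end{proof}

\subsection{Quoted results}
\label{subsec:quoted}

\begin{enumerate}[(Q1),leftmargin=*]
\item \emph{The four functions theorem} \cite{AD}. Let $u\geq0$ be a function on the subsets of a finite set, with $u(P)u(P')\leq u(P\cup P')u(P\cap P')$. Then $\Lambda\mapsto\sum_{P\subseteq\Lambda}u(P)$ satisfies the same inequality.
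\item \emph{Janson's inequality} \cite[Theorem~2.18]{JLR}. Keep each vertex of a graph with $h$ edges and maximum degree at most $s$ independently with probability $p$. The resulting set is independent with probability at most $\exp\bigl(-p^2h/(1+2(s-1)p)\bigr)$.
\item \emph{Near-minimum cuts} \cite{KS}. For $\alpha\geq1$, a connected weighted graph on $N$ vertices has at most $N^{4\alpha}$ nonempty cuts of weight at most $\alpha$ times the minimum.
\item \emph{Treewidth} \cite{Korhonen}. In time $2^{O(k)}|V|^{O(1)}$, one can either find a tree decomposition of width at most $2k+1$ or certify that the treewidth exceeds $k$.
\item \emph{The Liu--Yin sampler} \cite[Theorem~1.2 and Section~1.1]{LY}. Let $H$ be a bipartite graph on at most $m$ vertices, and let $\lambda>0$ be rational with bit length at most $\mathsf b$. One can sample from $\mu_{H,\lambda}$ within total variation distance $\delta$ in time
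\[
\exp\bigl(O(m^{1/3}\log^{4/3}(m+\mathsf b))\bigr)\operatorname{poly}\bigl(m,\mathsf b,\log(1/\delta)\bigr).
\]
\end{enumerate}

\section{Proof of Theorem \ref{thm:structure}}
\label{sec:structure}

In this section $G$ is $b$-thick and $k=400b$, so Lemma~\ref{lem:iso}(b) applies. We write
\[
\eta=\frac{\log^3\Delta}{\Delta},\qquad
p=\frac{\lambda}{1+\lambda},\qquad
\ell=\log(1+\lambda),\qquad
a=\min\{1,\lambda\}.
\]
Note that $1/\Delta\leq\eta\leq2$, and that \eqref{eq:range} reads $\lambda\geq C_*\sqrt\eta$.

\subsection{The Peierls inequality}

This subsection uses neither thickness nor \eqref{eq:range}. For an $R$-set $S$, let $D(S)$ be the set of endpoints of edges in $\partial S$, and let
\[
M_S=(S\cap R)\cup(L\setminus S).
\]
Then $M_S$ is an independent set of size $n-t(S)$, and $\partial S$ is exactly the set of edges with no endpoint in $M_S$.

Say that a set $J\subseteq V$ \emph{supports} $S$ if every vertex of $D(S)\cap L$ has a neighbor in $J\cap S$. Say that $S$ is \emph{present} in $I\in\I(G)$ if $I$ supports $S$ and $I\cap D(S)=\varnothing$. Let $J_p$ contain each vertex of $M_S$ independently with probability $p$, and define
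\begin{equation}
W(S)=(1+\lambda)^{-t(S)}\,\mathbb P(J_p\text{ supports }S)
=(1+\lambda)^{-n}\sum_{\substack{J\subseteq M_S\\J\text{ supports }S}}\lambda^{|J|}.
\label{eq:W}
\end{equation}

Recall $\Xi$ from \eqref{eq:Xi}. Summing out one side of the bipartition shows that
\[
\Xi(L)=\Xi(R)=\Xi_0:=Z_G(\lambda)/(1+\lambda)^n\geq1.
\]

\begin{lemma}
\label{lem:share}
If $\Lambda\subseteq L$ or $\Lambda\subseteq R$, then $\Xi(\Lambda)\leq\Xi_0^{|\Lambda|/n}$.
\end{lemma}

\begin{proof}
Say $\Lambda\subseteq R=\{v_1,\ldots,v_n\}$. The function $P\mapsto|N(P)|$ is submodular, so $\log\Xi$ is supermodular by (Q1). Put
\[
\phi(v_i)=\log\Xi(\{v_1,\ldots,v_i\})-\log\Xi(\{v_1,\ldots,v_{i-1}\}).
\]
Add the elements of any $\Lambda'\subseteq R$ in increasing order. Supermodularity and $\Xi(\varnothing)=1$ give $\log\Xi(\Lambda')\leq\sum_{v\in\Lambda'}\phi(v)$. Apply this to $\Lambda'=\gamma\Lambda$, where $\gamma$ is a uniformly random automorphism preserving $R$. These automorphisms act transitively on $R$ and leave $\Xi$ unchanged. Taking expectations gives
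\[
\log\Xi(\Lambda)\leq\frac{|\Lambda|}{n}\sum_{v\in R}\phi(v)=\frac{|\Lambda|}n\log\Xi_0.\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:peierls}
If $S_1,\ldots,S_q$ are pairwise disjoint $R$-sets, then
\[
\mu(S_1,\ldots,S_q\text{ are all present})\leq\prod_{i=1}^qW(S_i).
\]
\end{proposition}

\begin{proof}
No edge joins two disjoint $R$-sets. Hence $S=\bigcup_iS_i$ is present whenever all the $S_i$ are, and $W(S)=\prod_iW(S_i)$. So it suffices to treat a single $R$-set $S$.

Let $A=S\cap R$, $\Lambda_L=(S\cap L)\setminus D(S)$ and $\Lambda_R=R\setminus(S\cup D(S))$. The graph $G-D(S)$ is the disjoint union of an outer part on $\Lambda_R\cup(L\setminus S)$ and an inner part on $\Lambda_L\cup A$. Moreover, $N(\Lambda_R)\subseteq L\setminus S$ and $N(\Lambda_L)\subseteq A$. The outer part has partition function $(1+\lambda)^{|L\setminus S|}\Xi(\Lambda_R)$. The independent sets of the inner part that support $S$ have total weight
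\[
\sum_{P\subseteq\Lambda_L}\lambda^{|P|}(1+\lambda)^{|A|-|N(P)|}\,\mathbb P\bigl(J_p\setminus N(P)\text{ supports }S\bigr)
\leq(1+\lambda)^{|A|}\,\Xi(\Lambda_L)\,\mathbb P(J_p\text{ supports }S).
\]
Multiplying these and dividing by $Z_G(\lambda)=(1+\lambda)^n\Xi_0$, we obtain
\[
\mu(S\text{ is present})\leq W(S)\,\frac{\Xi(\Lambda_L)\,\Xi(\Lambda_R)}{\Xi_0}.
\]
By regularity $|\Lambda_L|\leq|N(\Lambda_L)|\leq|A|$, and clearly $|\Lambda_R|\leq n-|A|$. So the last fraction is at most $1$ by Lemma~\ref{lem:share}.
\end{proof}

\begin{definition}
A \emph{droplet} is an $R$-set $S$ such that $S$ and $V\setminus S$ are both connected and have at least two vertices.
\end{definition}

If $S$ is a droplet, then $\partial S$ is a bond. Every vertex outside $M_S$ has a neighbor on its own side of this bond, and that neighbor is in $M_S$. So $M_S$ is a maximal independent set. Each side contains a closed neighborhood, so Lemmas~\ref{lem:orbit} and~\ref{lem:iso}(a) give
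\begin{equation}
t(S)\geq\Delta/24.
\label{eq:tmin}
\end{equation}
The next three subsections bound the sum of $W(S)$ over droplets.

\subsection{Coarse approximations}

Choose a maximal set of \emph{centers} at pairwise distance at least three. Their closed neighborhoods are disjoint, and every other vertex is adjacent to one of them and can be attached to it. This gives a partition $\cC$ into connected cells with more than $\Delta$ vertices each. Every vertex is joined to the center of its cell by a path of length at most two. The image of $\cC$ under an automorphism has the same properties, and we call any such image a \emph{cell partition}.

Let $\overline w$ be the average of the weights $w_r$ over the powers of two $r\leq12\Delta^5$, and define the invariant weight
\[
w=\frac1{2\Delta}+\frac{\overline w}2.
\]
Let $K$ be a nonempty union of cells with $|K|\leq n$. Since $k\geq\Delta^3$, Lemma~\ref{lem:iso} gives
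\begin{equation}
w(\partial K)\geq
\begin{cases}
s_0:=c\Delta/\log\Delta&\text{always},\\
|K|^{1/3}/512&\text{if }\Delta^6\leq|K|<k^2,\\
k/(512\Delta)&\text{if }|K|\geq k^2.
\end{cases}
\label{eq:profile}
\end{equation}

\begin{lemma}
\label{lem:bonds}
For every cell partition $\cC$, vertex $v$ and $s>0$, at most $\e^{C\eta s}$ $\cC$-bonds of weight at most $s$ contain an edge at $v$.
\end{lemma}

\begin{proof}
We may assume that $s\geq s_0$, so that $\eta s\geq c\log^2\Delta$. Run $\textsc{Contract}(\cC,w,k^2)$. By \eqref{eq:profile},
\[
\Phi\leq C\log\Delta\cdot\frac{\log\Delta}{s_0}+C\sum_{2^j\geq\Delta^6}j2^{-j/3}\leq C\eta.
\]
So each bond in question survives with probability at least $\e^{-C\eta s}$. It suffices to show that at most $\e^{C\eta s}$ of them survive in any one run.

Suppose that a side $K$ of a surviving bond is selected. Then $K$ contains $v$ or a neighbor of $v$, and $|K|\leq\max\{\Delta^6,(512s)^3\}$ by \eqref{eq:profile}. The sizes of the selected clusters containing a given vertex at least double each time. So there are at most $C\Delta\log(\Delta+s)\leq\e^{C\eta s}$ such sides.

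Every other surviving bond is a cut of the final contracted graph. That graph has at most $2n$ vertices, and its minimum cut is at least $k/(512\Delta)$. By (Q3) and $k\geq\Delta^3\log(2n)$, it has at most $(2n)^{2048\Delta s/k}\leq\e^{C\eta s}$ nonempty cuts of weight at most $s$.
\end{proof}

Given a droplet $S$ and a cell partition $\cC$, let $S'$ be the union of the cells whose centers lie in $S$. Call $S$ \emph{good for $\cC$} if $|S\sd S'|\leq8t(S)$.

\begin{lemma}
\label{lem:good}
If $\gamma$ is a uniformly random automorphism, then each droplet is good for $\gamma\cC$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
For each vertex $x$, fix a path of length at most two to its center in $\cC$. If $\gamma x\in S\sd S'$, then $\gamma$ maps an edge of this path into $\partial S$. By Lemma~\ref{lem:orbit}, this has probability at most $2t(S)/n$. Hence $\mathbb E|S\sd S'|\leq4t(S)$, and Markov's inequality finishes the proof.
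\end{proof}

The cut $\partial S'$ need not be a bond. We therefore describe it as a family of bonds, joined together by a few extra vertices.

\begin{lemma}
\label{lem:coarse}
Fix a cell partition $\cC$, a vertex $v$ and an integer $t\geq\Delta/24$. There is a list of at most $\e^{C\eta t}$ pairs $(S',Y)$, each with $|Y|\leq C\Delta t$, with the following property. For every droplet $S$ that is good for $\cC$ and has $t(S)=t$ and $v\in D(S)$, its set $S'$ occurs in a pair $(S',Y)$ such that every vertex of $S\sd S'$ is within distance five of $Y$.
\end{lemma}

\begin{proof}
An \emph{object} is a $\cC$-bond or a single vertex. A bond $O$ has \emph{mass} $s(O)=w(O)$, and its vertices are the endpoints of its edges. A single vertex has mass $\Delta$. Every object has at most $4\Delta s(O)$ vertices. Two objects are \emph{adjacent} if their vertex sets are at distance at most $12$.

Given $S$, let $X=S\sd S'$. Choose a maximal set $T$ of vertices whose neighborhoods are pairwise disjoint and contained in $X$. Then $|T|\leq8t/\Delta$. Write $\partial S'$ as a disjoint union of $\cC$-bonds. Let $\mathcal F$ consist of these bonds and the elements of $T$, and let $Y$ be the set of all their vertices. Since $w(\partial S')\leq w(\partial S)+|X|\leq9t$, the total mass of $\mathcal F$ is at most $17t$.

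\smallskip\noindent\emph{Step 1: $Y$ and $D(S)$ are close.}
The path from a vertex of $X$ to its center crosses $\partial S$, so every vertex of $X$ is within distance one of $D(S)$. Since $\partial S'=\partial S\sd\partial X$, every vertex of $Y$ is within distance two of $D(S)$.

Conversely, let $xy\in\partial S$ with $x\in S$. Choose neighbors $x'$ of $x$ and $y'$ of $y$ in $M_S$. Then $N(x')\subseteq S$ and $N(y')\cap S=\varnothing$. The union of the closed neighborhoods of $x'$ and $y'$ is connected, and lies within distance three of both $x$ and $y$. If it contains no edge of $\partial S'$, then $N(x')\subseteq X$ or $N(y')\subseteq X$. In that case $T$ has a vertex within distance two of $x'$ or $y'$. Thus every vertex of $D(S)$ is within distance four of $Y$, and every vertex of $X$ is within distance five of $Y$.

\smallskip\noindent\emph{Step 2: $\mathcal F$ is connected.}
Suppose that $\mathcal F$ splits into two nonempty groups whose vertex sets $Y_1,Y_2$ are at distance at least $13$. Let $F_i$ be the union of the bonds in group $i$, and let $X_i$ be the part of $X$ within distance five of $Y_i$. Then $X=X_1\sqcup X_2$, and $\partial S$ is the symmetric difference of the cuts $H_i=F_i\sd\partial X_i$. All endpoints of edges of $H_i$ are within distance six of $Y_i$, so $H_1$ and $H_2$ are disjoint. Some vertex of $D(S)$ is within distance two of $Y_i$, so $H_i$ is nonempty. This contradicts the minimality of the bond $\partial S$.

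\smallskip\noindent\emph{Step 3: counting.}
Let $\eta'$ be a sufficiently large constant multiple of $\eta$. Group the bonds by weight into intervals of length $s_0$. Lemma~\ref{lem:bonds} and $\eta s_0\geq c\log^2\Delta$ then give
\[
\sum_{O\text{ with vertex }x}\e^{-\eta's(O)}\leq\Delta^{-20}
\qquad\text{for every }x\in V.
\]
At most $4\Delta^{14}s(O)$ vertices are within distance $12$ of an object $O$, and $4\Delta^{-6}\leq\eta'$. Hence Lemma~\ref{lem:tree} applies with $z=\e^{-2\eta's}$ and $g=\eta's$. The sum of $\prod z$ over the connected families that have a vertex within distance four of $v$ is therefore at most $\Delta^5\Delta^{-20}\leq1$. So at most $\e^{34\eta't}$ such families have total mass at most $17t$. Each family determines $Y$, and determines $S'$ up to complementation.
\end{proof}

\subsection{Containers}

A \emph{container} is a set $U\subseteq V$ such that $G[U]$ has maximum degree at most $\psi:=\Delta/48$. It \emph{holds} the droplet $S$ if $M_S\subseteq U$.

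\begin{lemma}
\label{lem:containers}
Fix $\cC$, $v$ and $t$ as in Lemma~\ref{lem:coarse}. There are at most $\e^{C\eta t}$ containers that together hold every droplet $S$ that is good for $\cC$ and has $t(S)=t$ and $v\in D(S)$.
\end{lemma}

\begin{proof}
Fix the pair $(S',Y)$ assigned to $S$. Put $M=M_S$ and $M'=(S'\cap R)\cup(L\setminus S')$. Then $M\sd M'=S\sd S'$ has at most $8t$ elements. We build a container in two stages and count the possible outcomes.

\smallskip\noindent\emph{Stage 1.}
While some $x\in M$ has more than $\Delta/2$ neighbors in $M'$, record $x$ and delete $N(x)$ from $M'$. Only elements of $M'\setminus M$ are deleted, so at most $16t/\Delta$ vertices are recorded. Each is adjacent to $S\sd S'$, and so is one of the at most $C\Delta^8t$ vertices within distance six of $Y$. There are thus at most $\exp(Ct\log\Delta/\Delta)$ outcomes. At the end of the stage, put
\[
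U=\{x\in V:|N(x)\cap M'|\leq\Delta/2\}\supseteq M.
\]
A vertex $x\in U\setminus M$ has at least $\Delta/2$ neighbors $y\notin M'$. For each of them, either $xy\in\partial S$ or $y\in M\setminus M'$. Counting such pairs gives $|U\setminus M|\Delta/2\leq2\Delta t+8\Delta t$, so $|U\setminus M|\leq20t$.

\smallskip\noindent\emph{Stage 2.}
While $G[U]$ has a vertex of degree greater than $\psi$, let $x$ be the first such vertex in a fixed order. If $x\in M$, delete $N(x)$ from $U$. Otherwise delete $x$. Only elements of $U\setminus M$ are deleted. So there are at most $20t$ steps, and $x\in M$ in at most $20t/\psi$ of them. The positions of those steps determine the final set $U$, which leaves at most $\exp(Ct\log\Delta/\Delta)$ outcomes. The final set is a container and contains $M$.
\end{proof}

\subsection{The weight of a container}

\begin{lemma}
\label{lem:weight}
Suppose that $\lambda\geq48/\Delta$. For every container $U$ and every $t$, the droplets $S$ held by $U$ with $t(S)=t$ satisfy
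\[
\sum_SW(S)\leq\exp(-a\ell t/96).
\]
\end{lemma}

\begin{proof}
Let $\cJ_S$ be the family of subsets of $M_S$ that support $S$. We first show that these families are disjoint. A vertex of $(U\cap L)\setminus M_S$ has at most $\psi<\Delta$ neighbors in $M_S$, so it lies in $D(S)$. Hence every $J\in\cJ_S$ satisfies $M_S\cap L=(U\cap L)\setminus N(J)$. Since $M_S$ is maximal, this determines $M_S$ and $S$. By \eqref{eq:W}, for every $U'\subseteq U$,
\begin{equation}
\sum_{S:\,M_S\subseteq U'}W(S)\leq(1+\lambda)^{-n}Z_{G[U']}(\lambda).
\label{eq:disjoint}
\end{equation}

Let $s=\lceil1/a\rceil$, and let $h$ be the largest number of edges in a subgraph of $G[U]$ of maximum degree at most $s$. Write $e(\cdot)$ for the number of induced edges. By the max-flow min-cut theorem, there is a set $Q\subseteq U$ with
\[
h=s|Q|+e(U\setminus Q).
\]
In particular $|Q|\leq ah$ and $e(U\setminus Q)\leq h$.

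\smallskip\noindent\emph{Case 1: $h\leq t/4$.}
Fix $Q_0=M_S\cap Q$. There are at most $2^{ah}\leq(1+\lambda)^h$ choices. We have
\[
M_S\subseteq U':=Q_0\cup\bigl(U\setminus(Q\cup N(Q_0))\bigr).
\]
By maximality, each vertex of $U'\setminus M_S$ is joined to $M_S$ by an edge, and this edge lies in $G[U\setminus Q]$. Hence $|U'|\leq n-t+h$. By \eqref{eq:disjoint}, the total weight is at most $(1+\lambda)^{2h-t}\leq\e^{-\ell t/2}$.

\smallskip\noindent\emph{Case 2: $h>t/4$.}
Now $G[U]$ has an edge, so $\Delta\geq48$ and $a\Delta\geq48$. Therefore
\[
e(U)\leq\psi|Q|+e(U\setminus Q)\leq a\Delta h/24.
\]
Counting the edges at $U$ gives $\Delta|U|\leq\Delta n+e(U)$, so $|U|\leq n+ah/24$.

The ratio $Z_{G[U]}(\lambda)/(1+\lambda)^{|U|}$ is the probability that a $p$-random subset of $U$ is independent. We bound it using only the subgraph that defines $h$. If $\lambda<1$, then $(s-1)p\leq1$ and $p\geq\lambda/2$, so (Q2) bounds the ratio by $\e^{-\lambda^2h/12}$. If $\lambda\geq1$, the subgraph is a matching, and the ratio is at most $(1-p^2)^h\leq(1+\lambda)^{-h/3}$. In both cases it is at most $\e^{-a\ell h/12}$. By \eqref{eq:disjoint}, the total weight is at most $\e^{-a\ell h/24}\leq\e^{-a\ell t/96}$.
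\end{proof}

Put $\tau=C_1\eta$, where the absolute constant $C_1\geq8$ is large enough that
\begin{equation}
\sum_{t\geq\Delta/24}(256t)^2\e^{-\tau t/2}\leq\Delta^{-10}
\qquad\text{for all }\Delta\geq3.
\label{eq:tau}
\end{equation}
This is possible because the sum is at most $C\Delta^3\exp(-C_1\log^3\Delta/96)$.

\begin{proposition}
\label{prop:sum}
If $C_*$ is large enough, then for every vertex $v$ and every $t$,
\[
\sum_{\substack{S\text{ a droplet}\\v\in D(S),\ t(S)=t}}W(S)\leq\e^{-\tau t}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:tmin} we may assume that $t\geq\Delta/24$. By Lemma~\ref{lem:good}, there is a cell partition whose good droplets carry at least half of the sum. Lemmas~\ref{lem:containers} and~\ref{lem:weight} then bound the sum by $\exp(C_2\eta t-a\ell t/96)$, for an absolute constant $C_2$.

It remains to ensure that $\lambda\geq48/\Delta$ and $a\ell\geq C_3\eta$, where $C_3=96(C_1+C_2)$. The first condition holds once $C_*\geq48$. If $\lambda\leq1$, then $a\ell\geq\lambda^2/2\geq C_*^2\eta/2$. If $\lambda>1$, then $a\ell=\ell>\log2$, which suffices unless $\eta>(\log2)/C_3$. In that case $\lambda\geq C_*\sqrt{(\log2)/C_3}$, and a large $C_*$ gives $\ell\geq2C_3\geq C_3\eta$.
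\end{proof}

\subsection{From droplets to blocks}

For $I\in\I(G)$, define the $R$-set
\[
S_I=N(I\cap R)\cup\{r\in R:N(r)\subseteq N(I\cap R)\}.
\]
Let $\Omega_L$ be the set of all $I$ such that, for every component $K$ of $G[S_I]$, the graph $G-K$ has a component with at least $n$ vertices. Define $\widetilde S_I$ and $\Omega_R$ in the same way with $L$ and $R$ exchanged. An automorphism that exchanges the sides also exchanges $\Omega_L$ and $\Omega_R$.

\begin{lemma}
\label{lem:phases}
We have $\Omega_L\cup\Omega_R=\I(G)$. If $I\in\Omega_L$, then $S_I$ is covered by pairwise disjoint droplets, each present in $I$ and of size at most $n$.
\end{lemma}

\begin{proof}
We use the fact that if $K$ is connected and $P$ is a component of $G-K$, then $V\setminus P$ is connected.

A vertex of $S_I\cap R$ has no neighbor in $I$, so it is not in $\widetilde S_I$. The same argument applies to $L$, so $S_I$ and $\widetilde S_I$ are disjoint. Suppose that components $K$ and $\widetilde K$ witness $I\notin\Omega_L$ and $I\notin\Omega_R$. Then $\widetilde K$ lies in a component $P$ of $G-K$, and $|P|<n$. The set $V\setminus P$ is connected, avoids $\widetilde K$, and has more than $n$ vertices. This is a contradiction.

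Now let $I\in\Omega_L$. For a component $K$ of $G[S_I]$, let $P_K$ be the unique component of $G-K$ with at least $n$ vertices, and put $\widehat K=V\setminus P_K$. Every edge of $\partial\widehat K$ joins a vertex $x\in K\cap L$ to a vertex $y\in R\setminus S_I$. The vertex $x$ has a neighbor in $I\cap K$. The vertex $y$ is not in $I$, and it has a neighbor outside $S_I$. Hence $\widehat K$ is a droplet present in $I$, and $|\widehat K|\leq n$.

Consider two distinct components $K_1,K_2$. If $K_2\not\subseteq P_{K_1}$, then $P_{K_1}$ avoids $K_2$ and so lies in $P_{K_2}$. Thus $\widehat K_2\subseteq\widehat K_1$. The symmetric case is the same. If $K_2\subseteq P_{K_1}$ and $K_1\subseteq P_{K_2}$, then $\widehat K_1$ is a connected set that avoids $K_2$ and meets $P_{K_2}$. So it is disjoint from $\widehat K_2$. The inclusion-maximal sets $\widehat K$ therefore form the required cover.
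\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Call a droplet \emph{moderate} if $|S|\leq n$ and $t(S)\leq b$. Since $k>256b$, Lemmas~\ref{lem:orbit} and~\ref{lem:iso}(b) show that a moderate droplet has $|S|\leq(256t(S))^2$. By Proposition~\ref{prop:sum}, the droplets with $t(S)=t$ have total weight at most $2n\e^{-\tau t}$. Averaging over the side of a vertex $v$ therefore gives
\begin{equation}
\sum_{\substack{S\text{ moderate}\\v\in S,\ t(S)=t}}W(S)\leq2(256t)^2\e^{-\tau t}.
\label{eq:volume}
\end{equation}

Let $\cO$ consist of two copies of each moderate droplet, one labeled by the sample $I$ and one by $I'$. Call $S_1,S_2\in\cO$ adjacent if $S_1$ meets $D(S_2)$ and $S_2$ meets $D(S_1)$. Put $z(S)=W(S)\e^{\tau t(S)/4}$ and $g(S)=\tau t(S)/4$. We have $|D(S)|\leq2\Delta t(S)$, so \eqref{eq:tau} and \eqref{eq:volume} give
\[
\sum_{S_2\sim S_1}z(S_2)\e^{g(S_2)}\leq8\Delta^{-9}t(S_1)\leq g(S_1).
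\]
By Lemma~\ref{lem:tree}, the sum of $\prod z$ over all nonempty connected families is at most $4n\Delta^{-10}$.

Consider the following two events.
\begin{enumerate}[(i)]
\item Some droplet with $t(S)>b$ is present in $I$ or in $I'$.
\item Some connected family in $\cO$ has $\sum t(S)>b$, its members with the same label are disjoint, and each member is present in the sample that labels it.
\end{enumerate}
By Proposition~\ref{prop:peierls} and independence, a family as in (ii) is present with probability at most $\prod W(S)\leq\e^{-\tau b/4}\prod z(S)$. So (ii) has probability at most $4n\Delta^{-10}\e^{-\tau b/4}$. Propositions~\ref{prop:peierls} and~\ref{prop:sum} and \eqref{eq:tau} give the same bound for (i). Since $\tau\geq8/\Delta$ and $b\geq\Delta^3\log(2n)$, the two bounds sum to at most $\e^{-b/\Delta}$.

Suppose that $I,I'\in\Omega_L$ and that neither event occurs. The droplets in the two covers from Lemma~\ref{lem:phases} are all moderate. Among all of them, keep one copy of each inclusion-maximal set. If two kept droplets intersect, then each is a connected set with vertices both inside and outside the other, so they are adjacent. Thus each class of the intersection graph of the kept droplets has $\sum t(S)\leq b$. The union $H$ of a class is a connected $R$-set with
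\[
|\partial H|\leq\Delta b,
\qquad
|H|\leq\sum(256t(S))^2\leq m_b.
\]

For a component $P$ of $G-H$, the set $V\setminus P$ is an $R$-set, and the numbers $t_P=t(V\setminus P)$ sum to at most $b$. If $|P|\leq n$, then $|P|\leq(256t_P)^2$ by Lemmas~\ref{lem:orbit} and~\ref{lem:iso}(b). So these components have at most $m_b$ vertices in total. Since $2n>2m_b$, exactly one component has more than $n$ vertices. Its complement is a $b$-block containing $H$.

Finally, consider a component of $G[I\sd I']$. If it has no vertex in $R$, it is a single vertex and hence a $b$-block. Otherwise it is covered by the closed neighborhoods of its vertices in $R$. Each of these lies in a kept droplet, and their intersection graph is connected. So the component lies in the union $H$ of one class, and hence in a $b$-block.
\end{proof}

\section{Proof of Theorem \ref{thm:dynamics}}
\label{sec:dynamics}

\subsection{The block dynamics}

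Let $G$ be $b$-thick, and keep $k=400b$. Algorithm~\ref{alg:step} defines one step of $P_\lambda$.

\begin{algorithm}[H]
\caption{One step of $P_\lambda$ from $I\in\I(G)$}
\label{alg:step}
\begin{algorithmic}[1]
\State Run $\textsc{Contract}$ with singleton cells, unit weights and $m=k^2$
\State Choose $B$ uniformly among all clusters that appeared in the run, including the singletons
\If{$|B|\leq2m_b$}
  \State Resample $I\cap B$ from $\mu_{G,\lambda}$ conditioned on $I\setminus B$
\EndIf
\end{algorithmic}
\end{algorithm}

Let $q_B$ be the probability that $B$ is chosen. For $g:\I(G)\to\mathbb R$, let $g_B$ be the conditional expectation of $g$ under $\mu$ given $I\setminus B$. The operator $P_\lambda$ is an average of orthogonal projections in $L^2(\mu)$. So it is reversible, its spectrum lies in $[0,1]$, and its Dirichlet form is
\[
\cE(g)=\sum_{|B|\leq2m_b}q_B\,\mathbb E_\mu\bigl[(g-g_B)^2\bigr].
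\]
It also commutes with all automorphisms of $G$.

\begin{lemma}
\label{lem:hit}
Every $b$-block $B$ has $q_B\geq q:=\e^{-C\Delta b}/(4n)$.
\end{lemma}

\begin{proof}
A run has at most $4n$ clusters, and every singleton is one of them. Let $B$ be any other $b$-block. By Lemma~\ref{lem:iso}(b) we may take $\varphi_j=2^{j/2}/256$, so $\Phi\leq C$. By Lemma~\ref{lem:contract}, the bond $\partial B$ survives with probability at least $\e^{-C\Delta b}$.

Suppose that it survives. Since $|B|<k^2$, the run cannot stop before a side of $\partial B$ is selected. If that side is $V\setminus B$, then it is a smallest cluster and has at least $n$ vertices, so $B$ is the only other cluster. In either case $B$ appears as a cluster.
\end{proof}

\begin{lemma}
\label{lem:update}
Let $H$ be a bipartite graph with at most $2m_b$ vertices, and let $\lambda$ satisfy \eqref{eq:range}. One can sample from $\mu_{H,\lambda}$ within total variation distance $\e^{-b^2}/2$, in time polynomial in $\e^b$ and the bit length of $\lambda$.
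\end{lemma}

\begin{proof}
We first shorten $\lambda$. Put $\bar\lambda=4^{m_b+b^2}$. If $\lambda\geq\bar\lambda$, then $\mu_{H,\lambda}$ and $\mu_{H,\bar\lambda}$ are both within $4^{-b^2}$ of the uniform distribution on maximum independent sets, and we replace $\lambda$ by $\bar\lambda$. Otherwise $1/b\leq\lambda<\bar\lambda$, and we round $\lambda$ with relative error $4^{-b^2}/(2m_b)$. In both cases the distribution changes by $O(4^{-b^2})$, and the new fugacity has $O(b^2)$ bits. The sampler (Q5) with error $4^{-b^2}$ now takes time $\exp(O(b^{2/3}\log^{4/3}b))$.
\end{proof}

The conditional distribution in Algorithm~\ref{alg:step} is the hard-core model on $G[B\setminus N(I\setminus B)]$. The other random choices take polynomial time and can be made with error at most $\e^{-b^2}/2$. Since $n\leq\e^b$, this proves the last sentence of Theorem~\ref{thm:dynamics}.

\subsection{A weak Poincar\'e inequality}

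\begin{lemma}
\label{lem:poincare}
Let $\delta=\e^{-b/\Delta}$. Every automorphism-invariant function $g:\I(G)\to[0,\e]$ satisfies
\[
\Var_\mu(g)\leq\frac{32n^2}{q}\,\cE(g)+2\e^2\delta.
\]
\end{lemma}

\begin{proof}
Let $I,I'$ be independent samples from $\mu$. Applying an automorphism that exchanges the sides to either sample preserves their joint law and the values of $g$. Since $\Omega_L\cup\Omega_R=\I(G)$,
\[
\Var_\mu(g)=\tfrac12\mathbb E\bigl[(g(I)-g(I'))^2\bigr]
\leq2\,\mathbb E\bigl[(g(I)-g(I'))^2\,;\,I,I'\in\Omega_L\bigr].
\]
The exceptional event of Theorem~\ref{thm:structure} contributes at most $2\e^2\delta$.

List the components of $G[I\sd I']$ as $K_1,\ldots,K_{2n}$, in an order depending only on $I\sd I'$ and padding with empty sets. Put $I_j=I\sd(K_1\cup\cdots\cup K_j)$, so that $I_0=I$ and $I_{2n}=I'$. Exchanging the first $j$ components between $I$ and $I'$ is an involution on pairs of independent sets, and it preserves $|I|+|I'|$. Hence every $I_j$ has law $\mu$.

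If $K_j\subseteq B$, then $g_B(I_{j-1})=g_B(I_j)$. It follows that, for each fixed $B$,
\[
\mathbb E\bigl[(g(I_{j-1})-g(I_j))^2\,;\,K_j\subseteq B\bigr]\leq4\,\mathbb E_\mu\bigl[(g-g_B)^2\bigr].
\]
Outside the exceptional event, every $K_j$ lies in a $b$-block. By Cauchy--Schwarz, the remaining contribution is at most
\[
2\cdot2n\sum_{j=1}^{2n}\ \sum_{B\text{ a $b$-block}}4\,\mathbb E_\mu\bigl[(g-g_B)^2\bigr]\leq\frac{32n^2}{q}\,\cE(g),
\]
where the last step uses Lemma~\ref{lem:hit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamics}]
Let $h_i$ be the density of $\nu P_\lambda^i$ with respect to $\mu$. Then $h_{i+1}=P_\lambda h_i$, so each $h_i$ is invariant and takes values in $[0,\e]$. Since the spectrum of $P_\lambda$ lies in $[0,1]$,
\[
\Var_\mu(h_i)-\Var_\mu(h_{i+1})\geq\cE(h_i).
\]
So some $i<T$ has $\cE(h_i)\leq\e^2/T$. Because $n\leq\e^b$, a large absolute constant $C_0$ ensures that $T\geq32n^2/(q\delta)$. Lemma~\ref{lem:poincare} then gives $\Var_\mu(h_T)\leq\Var_\mu(h_i)\leq3\e^2\delta$. Therefore
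\[
\TV(\nu P_\lambda^T,\mu)\leq\tfrac12\sqrt{\Var_\mu(h_T)}\leq3\sqrt\delta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{subsec:main}

We anneal down from a fugacity at which the two ground states dominate. Given $\varepsilon$, let $N\geq0$ be the least integer with $\lambda(1+1/n)^N\geq4^{n+2}/\varepsilon$, and put
\[
\lambda_i=\lambda(1+1/n)^{N-i}\qquad(0\leq i\leq N).
\]
Then $N=O(n(n+\log(1/\varepsilon)))$, and every $\lambda_i$ satisfies \eqref{eq:range}. Since $G$ is connected and regular, its only independent sets of size $n$ are $L$ and $R$, and there are none larger. Hence
\begin{equation}
2\lambda_0^n\leq Z_G(\lambda_0)\leq2\lambda_0^n(1+\varepsilon/32).
\label{eq:start}
\end{equation}

\begin{algorithm}[H]
\caption{Approximate sampler for $\mu_{G,\lambda}$}
\label{alg:sampler}
\begin{algorithmic}[1]
\Require $G\in\VT$, a fugacity $\lambda$ satisfying \eqref{eq:range}, and $\varepsilon\in(0,1)$
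\State Set $b=\lceil C_4\Delta^3\log(2n/\varepsilon)\rceil$, for a large absolute constant $C_4$
\If{$n\leq m_b$}
  \State \Return a sample from Lemma~\ref{lem:update}, applied to $G$
\EndIf
\If{(Q4) with parameter $800b$ returns a tree decomposition}
  \State \Return a sample obtained by dynamic programming on the decomposition
\EndIf
\State Choose $I\in\{L,R\}$ uniformly
\For{$i=1,\ldots,N$}
  \State Apply $T=\lceil\e^{C_0\Delta b}\rceil$ steps of $P_{\lambda_i}$ to $I$
\EndFor
\State \Return $I$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every branch of Algorithm~\ref{alg:sampler} takes time polynomial in $\e^{\Delta b}$ and the bit length of $\lambda$. For fixed $\Delta$, this is polynomial in $n$ and $1/\varepsilon$. The first two branches have error less than $\varepsilon$.

In the remaining branch, $G$ is $b$-thick. The measure $\mu_{G,\lambda_{i-1}}$ is invariant, and it is at most $(1+1/n)^n\leq\e$ times $\mu_{G,\lambda_i}$. Markov kernels do not increase total variation distance, so by Theorem~\ref{thm:dynamics} each stage adds at most $3\e^{-b/(2\Delta)}$ to the error. Including \eqref{eq:start} and the simulation error of each step, the output law $\widehat\mu$ satisfies
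\[
\TV(\widehat\mu,\mu_{G,\lambda})\leq\frac{\varepsilon}{32}+3N\e^{-b/(2\Delta)}+NT\e^{-b^2}<\varepsilon
\]
when $C_4$ is large enough.

For counting, we use the identity
\[
Z_G(\lambda)=Z_G(\lambda_0)\prod_{i=1}^N\Bigl(\mathbb E_{I\sim\mu_{G,\lambda_i}}\bigl[(1+1/n)^{|I|}\bigr]\Bigr)^{-1}.
\]
The random variables here take values in $[1,\e]$. Estimate each expectation by averaging $CN^2\varepsilon^{-2}\log(2N)$ independent outputs of the sampler, run with accuracy $\varepsilon/(100N)$. By Hoeffding's inequality, with probability at least $3/4$ all $N$ estimates have relative error at most $\varepsilon/(8N)$. Replacing $Z_G(\lambda_0)$ by $2\lambda_0^n$ and using \eqref{eq:start} then gives an estimate of $Z_G(\lambda)$ with relative error at most $\varepsilon$.
\end{proof}

\end{document}
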